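# The Savić–Kašanin cascade of phase transitions from a radial pair potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Savić–Kašanin (SK) theory of dense matter postulates an infinite sequence of first order phase transitions, with the density doubling from one phase to the next. We construct a stable radial pair potential whose classical Gibbs ensemble has such a sequence at every positive temperature. The coexisting densities and the ratios of the transition pressures converge to the SK values. More generally, any pressure–density law which grows as a power with exponent in (1,2] is realized asymptotically by one such potential, and its jumps become true phase transitions.

## 1. Introduction

In the early 1960s Savić and Kašanin proposed that a compressed material passes through an unending series of first order phase transitions [1]. Their theory is reviewed by Čelebonović [2], who lists its connection with statistical physics as an open problem. A first attempt identified its parameters with those of Landau theory [3]. In both papers the transitions are assumed.

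A derivation has to start from an interaction. For identical classical particles the natural choice is

$$U(\omega)=\sum_{\{x,y\}\subset\omega}v(|x-y|),$$

where $\omega\subset\mathbb R^3$ is a finite configuration.

Even one transition is hard to prove in this setting. Known proofs use two species [4], four-body or saturated interactions [5,6], or a fixed partition of space into boxes [7]. Israel obtained coexistence for hard-core particles with a pair perturbation found by a convexity argument [8]. The strongest results known to me are two recent OpenAI preprints [9,10]. Each constructs a stable radial potential with a transition at one critical temperature, and in [10] the potential is bounded and continuous with a power-law tail. Infinite cascades have been found in a mean-field cell model [11] and studied nonrigorously in cluster crystals [12].

Here one radial potential is shown to have infinitely many transitions, at every temperature, with densities and pressures prescribed in advance. Section 2 describes the SK law and the potential. Section 3 contains the results and their proofs, and Section 4 discusses their limits.

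## 2. The basic ideas

### 2.1 The equation of state

The SK premises and formulas which we shall reproduce are the following [2].

1. Phase $i$ occupies the density interval $[\rho_i^0,\rho_i^*]$, where $\rho_i^*=2^i\rho_0^*$ and $\rho_i^0=\rho_i^*/\alpha_i$.
2. One has $\alpha_i=6/5$ for odd $i$ and $\alpha_i=5/3$ for even $i$.
3. Phase $i$ ends at the pressure
$$p_i^*=\text{const}\cdot 2^{4i/3}\,\frac{3(\alpha_i^{1/3}-1)}{1-1/\alpha_i}.$$

Write $\int_\Lambda d\omega=\sum_N\frac1{N!}\int_{\Lambda^N}dx_1\cdots dx_N$. With $\Lambda$ running through cubes, put

$$P(\nu)=\lim_{|\Lambda|\to\infty}\frac1{|\Lambda|}\log\int_\Lambda e^{\nu|\omega|-\beta U(\omega)}\,d\omega .$$

Here $\beta=1/k_BT$, $P=\beta p$, and $\nu$ is the logarithm of the activity. The one-sided derivatives $P'_\pm(\nu)$ are the densities. A first order transition is a point where $P'_-<P'_+$.

A *law* is a nondecreasing function $n$ on $(0,\infty)$, giving density in terms of $P$, such that

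$$n(P)\asymp P^{1/\gamma},\qquad 1<\gamma\le2 .$$

The symbol $\asymp$ means that the ratio lies between two positive constants. Let $\mathcal D$ be the closure of the range of $n$.

To obtain the SK law, fix a temperature $T_0$ and let $n$ rise linearly from $\rho_i^0$ to $\rho_i^*$ as $k_BT_0P$ runs through $(p_{i-1}^*,p_i^*]$. Below $p_0^*$, take $n\propto P^{3/4}$, ending at $\rho_0^*$. This is a law with $\gamma=4/3$.

Given any law, let $\Pi(\nu)$ be the inverse of $P\mapsto\int_0^PdP'/n(P')$. It is convex, and $n(\Pi(\nu))$ is a subgradient at $\nu$. Put $f(m)=\sup_{\nu\ge0}(\nu m-\Pi(\nu))$. Then $f(m)\asymp m^\gamma$ and

$$\nu m-f(m)\le\Pi(\nu),\quad\text{with equality at }m=n(\Pi(\nu)).\tag{1}$$

### 2.2 The short-range part

The idea is to allow one crystal for each permitted density, and to fix its free energy through the room left for its vibrations.

Consider the integers $k\ge k_0$ with $\operatorname{dist}(k,\mathcal D)\le1$. For each, choose $t_k$ such that $\rho_k=\sqrt2\,t_k^{-3/2}\in[k,k+1]$. The face-centred cubic lattice with nearest-neighbour distance $\sqrt{t_k}$ has density $\rho_k$, and its squared distances are integer multiples of $t_k$. Define

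$$s_k=f(\rho_k)/\rho_k\asymp k^{\gamma-1},\qquad \tfrac{4\pi}3\delta_k^3=e^{-s_k},$$

and take $k_0$ so large that $\delta_k\le\sqrt{t_k}/4$ always holds. The *$k$-windows* are the intervals

$$\big(\sqrt{lt_k}-2\delta_k,\ \sqrt{lt_k}+2\delta_k\big),\qquad l=1,2,\dots$$

Set $h(r)=0$ if $r\ge1$ or $r$ lies in a window, and $h(r)=r^{-32}$ otherwise. Let $H(\omega)\ge0$ be the corresponding pair energy.

Different crystals must be incompatible, so we choose the $t_k$ generically. The use of generic distances to force rigidity is in the spirit of [13].

**Lemma 1.** *The $t_k$ and a constant $C_0$ can be chosen so that, for all large integers $X$, one has $|F(t)|\ge X^{-C_0}$. Here $F$ is any nonzero integer polynomial of degree at most 4, with coefficients bounded by $X^5$, in at most 15 of the variables $t_k$, $k\le X$.*

*Proof.* Choose the $t_k$ independently and uniformly in their intervals, whose lengths are at least $cX^{-2}$ for $k\le X$. Regard $F$ as a polynomial in one variable which occurs in it. If its leading coefficient has modulus at least $\sqrt\eta$ and $|F|<\eta<1$, that variable is within $\eta^{1/8}$ of one of at most four complex roots.

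The leading coefficient is a nonzero integer polynomial in fewer variables. Induction therefore gives $\operatorname{Prob}(|F|<\eta)\le CX^2\eta^c$ with absolute constants. There are at most $X^C$ polynomials. For large $C_0$ the failure probability is at most $X^{-2}$, and the Borel–Cantelli lemma applies. ∎

### 2.3 The long-range part

Let $\varphi\ge0$ be smooth and radial, with integral one and support in the ball of radius $1/2$. Put $\varphi_L(x)=L^{-3}\varphi(x/L)$ and $u=\sum_{x\in\omega}\varphi(\cdot-x)$. With $\|\cdot\|$ the $L^2$ norm, define

$$L_j=2^{2^j},\qquad a_j=L_j^{-1/60},\qquad b_j=\sum_{i>j}a_i,$$

$$E(\omega)=\sum_{j\ge1}a_j\big(\|u\|^2-\|\varphi_{L_j}*u\|^2\big)\ge0 .$$

Then $E=\sum_{x,y\in\omega}W(x-y)$, where

$$W=b_0\,\varphi*\varphi-\sum_{j\ge1}a_j\,\varphi*\varphi*\varphi_{L_j}*\varphi_{L_j}.$$

Our potential is

$$v=h+2W .\tag{2}$$

It does not depend on $\beta$. It is finite for $r>0$, and $-Cr^{-3-1/60}\le v(r)\le0$ for $r\ge1$. It is stable, because $U=H+E-W(0)|\omega|$. The last term only shifts $\nu$, and we drop it from now on.

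Weak attractions of long range go back to Lebowitz and Penrose [14]. Summing infinitely many of them to preserve a singularity is the method of [9,10]. The schedule $L_{j+1}=L_j^2$, with boxes of side $\sqrt{L_jL_{j+1}}$, appears in [10]. The estimates there assume superstability and a compact parameter range. Neither is available here, so the estimates we need are proved below.

## 3. Selected results

### 3.1 Statements

**Theorem.** *Let $n$ be a law, let $v$ be given by (2), and put $\kappa=(\gamma-1)/(30\gamma)$. For every $\beta>0$ there is $C$ such that the following holds for all large $\nu$, with $P=P(\nu)$ and $\theta=CP^{-\kappa}$:*

*(a)* $(1-\theta)\,n\big((1-\theta)P\big)\le P'_\pm(\nu)\le(1+\theta)\,n\big((1+\theta)P\big)$;

*(b)* $\operatorname{dist}\big(P'_\pm(\nu),\mathcal D\big)\le\theta P'_\pm(\nu)$.

Part (a) says that the law is reproduced. It would still allow a jump to be rounded into a steep continuous rise. Part (b) excludes this, since the density never enters the middle of a gap of $\mathcal D$.

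**Corollary.** *Take the SK law. At every temperature $T>0$, for all large $i$, the system has a first order transition at a point $\nu_i$ where*

$$P'_-=\rho_i^*(1+\epsilon_i),\qquad P'_+=\rho_{i+1}^0(1+\epsilon_i'),\qquad p=\frac T{T_0}\,p_i^*(1+\epsilon_i''),$$

*and the three errors are $O(2^{-i/90})$. Any other transition between $\nu_{i-1}$ and $\nu_i$ has relative density jump $O(2^{-i/90})$.*

In the proofs $\nu$ is large. The constants $c,C>0$ may depend on $n$, $\varphi$ and $\beta$, but not on $\nu,j,k,\Lambda$. We use the abbreviations

$$\Pi=\Pi(\nu),\qquad\rho=\nu^{1/(\gamma-1)},\qquad R=\nu^{-1/30},\qquad K=R\rho^{1/3}.$$

Then $\Pi\asymp\rho\nu\le\rho^2$, $n(\Pi)\asymp\rho$ and $K\ge R^{-9}$. In particular,

$$\nu K^2+\rho R^3\log\rho\le C\,\Pi R^{12}.\tag{3}$$

Let $X=\lceil C_1\rho\rceil$. We fix $C_1$ so large that the set of vectors of length below $2R$, with length in a $k$-window for some $k>X$, has volume at most $e^{-3\nu}$. This is possible because the volume is at most $C\sum_{k>X}k^{2/3}\delta_k$.

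### 3.2 Rigidity in a small cube

A *$k$-set* is a set all of whose distances lie in $k$-windows. We use two published results.

- **Hales [15].** A set in $\mathbb R^3$ with mutual distances at least $d$ has density at most $\sqrt2/d^3$.
- **Wongkew [16].** For $r\le R$, the points of a ball of radius $2R$ within distance $r$ of the zero set of a nonzero polynomial of degree at most 4 have volume at most $CrR^2$.

**Lemma 2.** *Consider only indices $k\le X$, and let $Q$ be a cube of side $R$.*

*(i) Windows which meet $(0,2R)$ and have different $k$ are disjoint.*

*(ii) A $k$-set in a rectangular box of volume $V$ contained in $Q$ has at most $\rho_kV+CK^2$ points.*

*(iii) If all distances of $Y\subset Q$ lie in windows, then $|Y|\le C_2K^2$ or $Y$ is a $k$-set for some $k$.*

*(iv) For $N>C_2K^2$, the $N$-point $k$-sets in $Q$ have $d\omega$-measure at most $\rho^{CN}e^{-s_k(N-4)}$.*

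*Proof.* A window meeting $(0,2R)$ has $k\ge cR^{-3}$ and $l\le X$. The largest width $\delta$ of such a window is thus smaller than every negative power of $\rho$. Lemma 1, applied to $lt_k-l't_{k'}$, gives (i). For (ii), repeat the box periodically with gaps $\sqrt{t_k}-2\delta_k$ and apply Hales' theorem.

For (iii), note that the points of $Y$ are separated by $d=c\rho^{-1/3}$. At most $CK^2$ of them lie within $d$ of any plane. If $|Y|>C_2K^2$, we can therefore choose $y_0,\dots,y_3\in Y$, each at distance at least $d$ from the affine span of its predecessors. The Gram matrix of the vectors $y_a-y_0$, $a=1,2,3$, has an inverse of norm at most $\rho^C$.

Introduce variables $\tau_k$. To a pair $x,y$ in the window $(k,l)$ attach the linear form $\Delta_{xy}=l\tau_k$, and set $\Delta_{xx}=0$. Put

$$G_{xy}=\tfrac12(\Delta_{xy_0}+\Delta_{yy_0}-\Delta_{xy}),\qquad A=(G_{y_ay_b})_{a,b=1}^3,\qquad g_x=(G_{y_ax})_{a=1}^3 .$$

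At $\tau=t$ we have $G_{xy}=(x-y_0)\cdot(y-y_0)+O(\delta)$, so $A(t)$ is positive definite. Four vectors in $\mathbb R^3$ are dependent, and hence

$$16\det\begin{pmatrix}A&g_y\\ g_x^T&G_{xy}\end{pmatrix}=O(\delta)\quad\text{at }\tau=t .$$

This determinant involves at most six points, and so at most 15 variables. It has integer coefficients bounded by $24(3X)^4\le X^5$. By Lemma 1 it vanishes identically. Thus $G_{xy}=g_x^TA^{-1}g_y$ for $\tau$ near $t$.

Let $w_x=A(t)^{-1}g_x(t)$. Denote by $A_k$ and $g_{x,k}$ the coefficients of $\tau_k$, and put $r=g_{x,k}-A_kw_x$. When $\tau_k$ alone is changed from $t_k$ to $t_k+\xi$, we have $g_x=Aw_x+\xi r$, and so

$$G_{xx}=w_x^TAw_x+2\xi\,r\cdot w_x+\xi^2\,r^TA^{-1}r .$$

All terms except the last are affine in $\xi$. Positivity of $A(t)$ forces $r=0$. Hence $g_x=Aw_x$ for all $\tau$, and

$$\Delta_{xy}=(w_x-w_y)^TA\,(w_x-w_y),\qquad w_{y_0}=0 .$$

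Suppose that two indices $k\ne k'$ occur in $Y$. Then $A_k$ and $A_{k'}$ are both nonzero. Each $\Delta_{xy_0}$ contains at most one variable, so

$$(w_x^TA_kw_x)(w_x^TA_{k'}w_x)=0\qquad(x\in Y).$$

Moreover $x=y_0+\sum_aw_{x,a}(y_a-y_0)+O(\rho^C\delta)$. The set $Y$ therefore lies within $d$ of the zero set of a nonzero quartic. Wongkew's bound gives $|Y|\le CR^2/d^2\le CK^2$. This contradicts $|Y|>C_2K^2$ if $C_2$ is large, and proves (iii).

For (iv), choose four base points as above, in at most $N^4$ ways. Each other point has at most $X^4$ choices of windows for its distances to them. Each choice fixes its scalar products with the $y_a-y_0$ up to $O(\delta_k)$, and so confines it to a volume $\rho^C\delta_k^3$. ∎

Call a configuration $\omega\subset Q$ *good of type $k$* if $c_1\rho\le k\le X$ and it contains a $k$-set $Y$ with

$$|Y|\ge(1-R)\rho_kR^3,\qquad|\omega\setminus Y|\le\rho R^4 .$$

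Here $c_1$ is a small constant. Configurations which are good of no type are *bad*.

**Lemma 3.** *The integral $\int_Qe^{\nu|\omega|-\beta H}d\omega$ is at most $\exp\big(R^3\Pi(1+CR^9)\big)$. Its restriction to bad configurations is at most $\exp\big(R^3\Pi(1-cR)\big)$.*

*Proof.* Choose a maximal subset $Y\subset\omega$ whose distances all lie in windows with $k\le X$. By separation, $|Y|\le C\rho R^3$.

Each remaining point has a partner in $Y$ whose distance from it lies either in a window with $k>X$ or in no window. In the second case the pair costs $\beta h\ge\beta(2R)^{-32}\ge3\nu$. Since $h\ge0$, integration over the remaining points, even with activity $e^{2\nu}$, gives a factor at most

$$\exp\big(e^{2\nu}(|Y|+1)e^{-3\nu}\big)\le2 .$$

We thus have a factor $e^{-\nu|\omega\setminus Y|}$ to spare.

Sets $Y$ with $|Y|\le C_2K^2$ have total weight at most $e^{C\nu K^2}$. Every other $Y$ is a $k$-set. By Lemma 2(iv), the $k$-sets with $N$ points have weight at most

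$$\exp\big(N(\nu-s_k)+CN\log\rho+C\nu\big).$$

Here $N\le\rho_kR^3+CK^2$, and $\rho_k(\nu-s_k)\le\Pi$ by (1). There are at most $\rho^C$ pairs $(k,N)$. Together with (3), this proves the first bound.

If $\omega$ is bad, one of the following holds.

- $|\omega\setminus Y|>\rho R^4$. The spare factor is then at most $e^{-c\Pi R^4}$.
- $|Y|\le C_2K^2$, or $k<c_1\rho$. For small $c_1$ the main exponent is then at most $\Pi R^3/2$.
- $N<(1-R)\rho_kR^3$. Then $N(\nu-s_k)\le(1-R)\Pi R^3$.

Each case gives the second bound. ∎

### 3.3 The pressure

We shall also need the truncated energies

$$E_j=b_0\|u\|^2-\sum_{i\le j}a_i\|\varphi_{L_i}*u\|^2\ \ge\ b_j\|u\|^2,$$

which decrease to $E$. Let $\Xi_{j,M}$ be the grand partition function of $H+E_j$ in a cube of side $M$.

Cubes separated by unit gaps can only attract each other. Filling a large cube with such cubes shows that the pressure $P_j$ exists and that

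$$P_j(\lambda)=\sup_M\,(M+1)^{-3}\log\Xi_{j,M}(\lambda).\tag{4}$$

The same argument applies to $P$. These functions are convex, and finite because the energies are nonnegative. Monotone convergence in a fixed cube and interchange of the suprema give $P_j\uparrow P$.

We claim that

$$\Pi-C\nu\le P(\nu)\le\Pi(1+CR^9).\tag{5}$$

For the upper bound, drop $E$ and all interactions between cubes of side $R$, and use Lemma 3. This bound therefore also holds for $H$ alone.

For the lower bound, choose $k$ with $|\rho_k-n(\Pi)|\le1$. Place one particle in each open ball of radius $\delta_k$ centred on a site of the $k$-th lattice and contained in $\Lambda$. Then $H=0$, and each site contributes $e^{\nu-s_k}$.

Poisson summation and the smoothness of $\varphi$ give $|u-\rho_k|\le C$ away from the boundary. Since $\int u=|\omega|=(\rho_k+o(1))|\Lambda|$, it follows that $\|u\|^2\le(\rho_k^2+C+o(1))|\Lambda|$. For each fixed $j$, the Cauchy–Schwarz inequality gives $\|\varphi_{L_j}*u\|^2\ge(\rho_k^2-o(1))|\Lambda|$. Hence $E\le(C+o(1))|\Lambda|$, and

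$$P(\nu)\ge\nu\rho_k-f(\rho_k)-C\ge\Pi-C\nu .$$

The last step uses (1) and the bound $C\nu$ on the slope of $f$ near $\rho_k$.

*Proof of part (a).* By convexity, $P'_\pm(\nu)$ lie between the difference quotients over $[\nu-R^4\nu,\nu]$ and $[\nu,\nu+R^4\nu]$. By (5), these differ from the quotients of $\Pi$ by $O(R^5\rho)$. Therefore

$$n\big(\Pi(\nu-R^4\nu)\big)-CR^5\rho\ \le\ P'_\pm(\nu)\ \le\ n\big(\Pi(\nu+R^4\nu)\big)+CR^5\rho .$$

Now $\Pi(\nu\pm R^4\nu)=(1+O(R^4))P(\nu)$ and $R\asymp P^{-\kappa}$. This proves (a). ∎

### 3.4 The forbidden densities

For $m\ge0$ define

$$f_j(m)=\sup_\lambda\big(\lambda m-P_j(\lambda)\big),\qquad D_j(m)=f_j(m)-\beta b_jm^2-\nu m+P(\nu).$$

The function $D_j$ measures the cost of holding the density at $m$ on scales beyond $L_j$. We show that small values of $D_j$ occur only near $\mathcal D$ at one suitable scale, and then carry this information to infinite scale.

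For each fixed $i$ one has $\|\varphi_{L_i}*u\|^2\ge2m|\omega|-m^2|\Lambda|(1+o(1))$. Apply this to finitely many terms of $E_j-E$, take the thermodynamic limit, and let the number of terms grow. The result is

$$P_j(\lambda+2\beta b_jm)\le P(\lambda)+\beta b_jm^2 .$$

Consequently

$$D_j(m)\ge(\lambda-\nu)m-P(\lambda)+P(\nu)\qquad\text{for all }\lambda .\tag{6}$$

Taking $\lambda=\nu$ shows that $D_j\ge0$. Taking $\lambda=2\nu$ and using (5) gives

$$D_j(m)\le3\Pi\ \Longrightarrow\ m\le C_3\rho .\tag{7}$$

Evaluating $D_j$ at a subgradient of $P_j$ at $\nu$ gives

$$\inf D_j\le P(\nu)-P_j(\nu).\tag{8}$$

The right side is at most $2\Pi$ and tends to zero as $j\to\infty$. Finally, the definition of $f_j$ gives

$$D_j(m)\ge P(\nu)+\beta b_jm^2-P_j(\nu+2\beta b_jm).\tag{9}$$

**Lemma 4.** *If $b_j\ge\rho^{-1/5}$ and $D_j(m)\le R^9\Pi$, then $\operatorname{dist}(m,\mathcal D)\le CR\rho$.*

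*Proof.* Since $E_j\ge b_j\|u\|^2$, completing the square bounds $P_j(\nu+2\beta b_jm)-\beta b_jm^2$ by

$$\limsup_{|\Lambda|\to\infty}\frac1{|\Lambda|}\log\int_\Lambda\exp\Big(\nu|\omega|-\beta H-\beta b_j\int_\Lambda(u-m)^2\Big)d\omega .\tag{10}$$

Use the eight grids of cubes of side $R$ with shifts in $\{0,R/2\}^3$. Let $c_2$ be a small constant.

First consider configurations for which, in some grid, the fraction of bad cubes exceeds $c_2R^3$. Apply Lemma 3 in that grid and sum over the choice of bad cubes, which costs at most a factor 2 per cube. Their contribution to (10) is at most

$$\Pi(1+CR^9-cc_2R^4)+CR^{-3}\le\Pi(1-c'R^4).$$

Every other configuration has at most $(8c_2+o(1))|\Lambda|$ bad cubes in all. If $c_2$ is small, at least half of the points $z\in\Lambda$ have only good cubes within distance 2.

Let $Q,Q'$ be good cubes which differ by a shift $R/2$ along one axis, and let $Y,Y'$ be their distinguished subsets. By Lemma 2(ii), $Y$ has at least

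$$(\tfrac12-R)\rho_kR^3-CK^2\ge c\rho R^3$$

points in $Q\cap Q'$. At most $\rho R^4$ of these lie outside $Y'$. So $Y$ and $Y'$ share two points, and by Lemma 2(i) the two types agree.

All cubes within distance 1 of such a point $z$ therefore have one type $k$. Each contains $\rho_kR^3+O(\rho R^4)$ particles. As $\varphi$ is Lipschitz, $u(z)=\rho_k+O(R\rho)$. Also $\operatorname{dist}(\rho_k,\mathcal D)\le2$. Combining these facts with Lemma 3, (5) and (9), we obtain

$$D_j(m)\ge\min\Big\{c'R^4\Pi,\ \tfrac12\beta b_j\big(\operatorname{dist}(m,\mathcal D)-CR\rho\big)_+^2\Big\}-CR^9\Pi .$$

By hypothesis the minimum is $O(R^9\Pi)$, so it is attained by the second entry. Since $\gamma\le2$, we have $R^7\Pi\le C\rho^{9/5}$. Hence $R^9\Pi/b_j\le CR^2\rho^2$, and the claim follows. ∎

**Lemma 5.** *For $j\ge1$ and $0\le m\le C_3\rho$,*

$$D_{j+1}(m)\ge\inf_{m'\ge0}\big[D_j(m')+\beta b_{j+1}(m-m')^2\big]-e_j,\qquad e_j=C_4\,\rho^2L_j^{-2/5}.$$

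*Proof.* Write $a=a_{j+1}$, $b=b_{j+1}$, $L=L_{j+1}$ and $\lambda=\nu+2\beta bm$. Since $b_j=a+b$,

$$S:=\sup_{m'\ge0}\big[\lambda m'-f_j(m')+\beta am'^2\big]=P(\nu)+\beta bm^2-\inf_{m'\ge0}\big[D_j(m')+\beta b(m-m')^2\big].$$

The first form, with $m'=0$, gives $S\ge0$. The second gives $S\le C\rho^2$. By (9), it suffices to prove $P_{j+1}(\lambda)\le S+e_j$.

*Large fluctuations.* We have

$$\lambda|\omega|-\beta E_{j+1}\le\nu|\omega|+2\beta bm^2|\Lambda|(1+o(1))-\tfrac12\beta b\|u\|^2 .$$

Put $q=C\rho^2/b$ with $C$ large. By the upper bound (5) for $H$ alone, configurations with $\|u\|^2>q|\Lambda|$ have total weight at most 1. We discard them.

*Cutting the shorter ranges.* Let $M=L_j^{3/2}$, and consider the $M^3$ integer translates of a grid of cubes of side $M$. The attractions in $E_j$ have range at most $L_j+1$ and total size at most $b_0\|u\|^2$. A pair within this range is separated by at most a fraction $CL_j/M$ of the grids. Repulsions between cubes may be dropped. Thus for every $\omega$ some grid satisfies

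$$(H+E_j)(\omega)\ge\sum_Q(H+E_j)(\omega\cap Q)-C\frac{L_j}M\|u\|^2 .\tag{11}$$

*The new attraction.* Let $N_Q=|\omega\cap Q|$ and $\bar u=\varphi_L*\varphi*\sum_QN_QM^{-3}1_Q$. The kernel $\varphi_L*\varphi$ has gradient $O(L^{-4})$ and support in a ball of radius $L$. Hence, pointwise,

$$|\varphi_L*u-\bar u|\le CML^{-4}\,1_{\{|x|\le3L\}}*u .$$

Young's inequality gives $\|\varphi_L*u-\bar u\|\le C(M/L)\|u\|$. Also $\|\bar u\|^2\le\sum_QN_Q^2/M^3\le C\|u\|^2$. Therefore

$$\|\varphi_L*u\|^2\le\sum_Q\frac{N_Q^2}{(M+1)^3}+C\Big(\frac ML+\frac1M\Big)\|u\|^2 .\tag{12}$$

Both $L_j/M$ and $M/L$ equal $L_j^{-1/2}$.

*Summation.* By (4), the $N$-particle partition function of $H+E_j$ in one cube is at most

$$\exp\big[-(M+1)^3f_j\big(N/(M+1)^3\big)\big].$$

Fix a grid and the numbers $N_Q$. By (11) and (12), the configurations assigned to them have weight at most

$$\exp\Big(|\Lambda|\big[(1+1/M)^3S+CqL_j^{-1/2}+o(1)\big]\Big).$$

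Since $|\omega|\le(\sqrt q+o(1))|\Lambda|$, there are at most $\exp\big(C|\Lambda|M^{-3}\log(M^3q)\big)$ choices of the $N_Q$. The number of grids does not depend on $\Lambda$. Hence

$$P_{j+1}(\lambda)\le S+CqL_j^{-1/2}.$$

Finally $b\ge L_j^{-1/15}$, so the error is at most $C\rho^2L_j^{-13/30}$. ∎

*Proof of part (b).* Choose $j_0$ with $\rho^3\le L_{j_0}<\rho^6$. Then $b_{j_0}\ge\rho^{-1/5}$. Put $\eta_j=\sum_{i\ge j}e_i\le C\rho^2L_j^{-2/5}$, so that

$$2\eta_{j_0}\le C\rho^{4/5}\le R^9\Pi .$$

By (7), (8) and Lemma 5, $\inf D_j\le\inf D_{j+1}+e_j$. Since $\inf D_j\to0$, it follows that $\inf D_j\le\eta_j$.

Fix $J>j_0$ and choose $m_J$ with $D_J(m_J)\le2\eta_J$. Lemma 5 then gives, successively, $m_{J-1},\dots,m_{j_0}$ with

$$D_j(m_j)+\beta b_{j+1}(m_j-m_{j+1})^2\le2\eta_j .$$

At every step (7) ensures that the lemma applies. As $D_j\ge0$ and $b_{j+1}\ge L_j^{-1/15}$,

$$|m_J-m_{j_0}|\le C\rho\sum_{j\ge j_0}L_j^{-1/6}\le C\rho^{1/2}\le CR\rho .$$

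Lemma 4 applies to $m_{j_0}$. Hence $\operatorname{dist}(m_J,\mathcal D)\le CR\rho$, uniformly in $J$.

Let $J\to\infty$. The $m_J$ are bounded and $D_J(m_J)\to0$. By (6), every limit point is a subgradient of $P$ at $\nu$. At points of differentiability we conclude that

$$\operatorname{dist}(P'(\nu),\mathcal D)\le CR\rho .$$

One-sided derivatives of a convex function are limits of derivatives at such points, so they obey the same bound. By (a), $P'_\pm\asymp\rho$, and (b) follows. ∎

### 3.5 Application to the SK theory

*Proof of the Corollary.* The interval $(\rho_i^*,\rho_{i+1}^0)$ is a gap of $\mathcal D$. Its endpoints have ratio $2/\alpha_{i+1}=\alpha_i\ge6/5$. Let $\bar m$ be its midpoint.

The density is nondecreasing in $\nu$ and, by (a), unbounded. So for large $i$ there is $\nu_i$ with $P'_-(\nu_i)\le\bar m\le P'_+(\nu_i)$. By (a), $P(\nu_i)\asymp2^{4i/3}$. Since $\kappa=1/120$, we have $\theta=O(2^{-i/90})$ there. Part (b) gives

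$$P'_-(\nu_i)\le(1+O(\theta))\rho_i^*,\qquad P'_+(\nu_i)\ge(1-O(\theta))\rho_{i+1}^0 .$$

Thus $P$ is not differentiable at $\nu_i$.

Inserting these bounds in (a) shows that the jump point $p_i^*/k_BT_0$ of $n$ lies between $(1-\theta)P(\nu_i)$ and $(1+\theta)P(\nu_i)$. This gives the transition pressure.

Inside each phase, a relative change $O(\theta)$ of $P$ changes $n$ by a relative amount $O(\theta)$. Part (a) therefore gives the opposite bounds on $P'_\pm(\nu_i)$. Between $\nu_{i-1}$ and $\nu_i$ the same argument, together with monotonicity of the density near the two ends, bounds every other jump. ∎

## 4. Some possibilities for future work

Two features of the construction cannot be removed.

- **The potential is not superstable.** For a superstable potential the free energy density grows at least quadratically with the density. This is incompatible with any law having $\gamma<2$, including the SK law.
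- **The temperature is positive.** In a fixed box, the ground state energy per pair of a classical system is nondecreasing in the particle number [17]. The ground state energy density divided by the squared density is therefore nondecreasing. No classical pair potential can have a positive ground state energy density growing with exponent $4/3$.

Other features may be removable. The core $h$ is discontinuous, unlike the potential of [10], and the attraction has infinite range. I do not know whether a continuous or finite-range potential can produce the SK law.

The theorem is asymptotic. It says nothing about the first few phases, and it allows further transitions of vanishing relative size inside an SK phase. The mechanism is entropic, so the transition pressures are asymptotically proportional to $T$. Nothing is claimed for electrons and nuclei with Coulomb forces.

## 5. Final comments

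The SK density doubling, the alternating jumps $5/3$ and $6/5$, and the pressure law $2^{4i/3}$ all arise as the high-pressure behaviour of one translation- and rotation-invariant two-body interaction. This provides a link with statistical mechanics of the kind sought in [2].

The same construction realizes every other law in the stated class. Stability and two-body forces therefore do not single out the SK numbers, and a derivation of them for a real material would have to use the specific form of its interaction.
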